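# A short proof of the characterization of the degree sequences of 2-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Dujmović, Krizanc, Langerman, Morin, Wood and Wuhrer characterized the degree sequences of 2-trees. We give a short, self-contained proof of their theorem, including its clause on prescribed adjacency. Subtracting 2 from every degree of a 2-tree gives the degrees of a connected chordal multigraph, which explains why their conditions are necessary. Sufficiency follows from a short induction, based on the fact that three of the conditions can fail only when some value occurs at least four times.

## 1. Introduction

To *attach* a vertex to an edge $uv$ is to add a new vertex adjacent to exactly $u$ and $v$. A *2-tree* is a graph obtained from a triangle by repeated attachments. An *ear* is a vertex of degree 2, and a vertex is *exposed* if it is adjacent to an ear. Sequences and lists are unordered.

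**Theorem 1** (Bose et al. [3]). *Let $D$ be a sequence of $n$ integers, $n_2$ of which equal 2. Then $D$ is the degree sequence of a 2-tree if and only if*

- (a) $\sum D=4n-6$;
- (b) $\max D\le n-1$;
- (c) $\min D=2$ *and* $n_2\ge 2$;
- (d) *$D$ is not of the form $(2,\dots,2,d,d,d,d)$ with $d\ge5$;*
- (e) *$n_2\ge n/3+1$ if all entries of $D$ are even.*

*Moreover, if (a)–(e) hold and $\ell\ge3$ is an entry of $D$, then some 2-tree with degree sequence $D$ has an exposed vertex of degree $\ell$.*

**Previous work.** Lotker, Majumdar, Narayanaswamy and Weber [6] independently showed that (a)–(c) suffice when $D$ contains a 3. The only proof of the full theorem that I know of is the original one, which is the source cited in recent work [1, 2, 4].

In its arXiv version, that proof consists of fifteen lemmas, three observations and a claim. The necessity of (e) is proved by an induction that splits the 2-tree at a triangle. Sufficiency uses seven base-case lemmas, two of which rest on a strengthened realization theorem for trees. It then uses three reductions, and a five-case analysis to show that they preserve (e).

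**What is new.** We prove all of Theorem 1 from the definitions, with three simplifications.

1. Conditions (b)–(e) are all read off from one multigraph, which records the edges to which vertices were attached.
2. Two closely related explicit constructions replace the seven base-case lemmas. No theorem about trees is needed.
3. Conditions (c), (d) and (e) are preserved in the induction for a common reason. Each can fail only if some value occurs at least four times, and we reduce at the smallest value that occurs at least three times.

The proof also gives a structural form of the characterization, Theorem 2(ii) below.

From [3] we keep the idea of carrying an exposed vertex through the induction. Our Move I is their "typical" step, and our Move II generalizes their "special" step. The triangle with ears that starts our Case 2 appears in their Lemma 10.

## 2. Subtracting two

The *weight* of a vertex of a 2-tree is its degree minus 2. The *weight list* of the 2-tree is the list of its positive weights. Every vertex starts with weight 0, and an attachment to $uv$ adds 1 to the weights of $u$ and $v$. So a 2-tree built by $m$ attachments has $m+3$ vertices and total weight $2m$.

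Call a list $W$ of $k\ge1$ positive integers *admissible* if its sum is an even number $2m$ and

- (B) $\max W\le m$;
- (C) $m\ge k-1$;
- (D) $W$ is not of the form $(z,z,z,z)$ with $z\ge3$;
- (E) $2m\ge 3(k-1)$ if all entries of $W$ are even.

Conditions (B) and (C) are the classical conditions for the degrees of a connected loopless multigraph [5], though we do not use that result.

Our multigraphs have no loops, and two parallel edges form a cycle of length 2. A multigraph is *chordal* if every cycle of length at least 4 has a chord, that is, an edge joining two nonconsecutive vertices of the cycle.

**Theorem 2.** *For a nonempty list $W$ of positive integers, the following are equivalent.*

- (i) *$W$ is the weight list of a 2-tree.*
- (ii) *$W$ is the degree list of a connected chordal multigraph containing no $K_4$.*
- (iii) *$W$ is admissible.*

*Moreover, given any entry $r$ of an admissible list $W$, the 2-tree in (i) can be chosen to have an exposed vertex of weight $r$.*

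**Theorem 2 implies Theorem 1.** Every 2-tree satisfies (a) and has minimum degree at least 2. So in both directions we may assume (a) and $\min D\ge2$, which force $n\ge3$. If $n=3$, then $D=(2,2,2)$ and Theorem 1 holds.

Let $n\ge4$, and let $W$ consist of the numbers $d-2$ for the entries $d\ge3$ of $D$. By (a), its sum is $2m$ with $m=n-3$. Hence a 2-tree has degree sequence $D$ exactly when it has weight list $W$. If $W$ has $k$ entries, then $n=m+3$ and $n_2=m+3-k$. These substitutions turn (b)–(e) into (B)–(E), respectively. For the last assertion, take $r=\ell-2$. ∎

## 3. Necessity

**Proof of (i) ⇒ (ii).** Fix a construction of a 2-tree $G$ with weight list $W$. Define a multigraph $M$ on the vertices of positive weight by adding a copy of $uv$ each time a vertex is attached to $uv$. The degree of a vertex in $M$ is its weight in $G$.

Build $M$ along with $G$. After the first attachment, every edge of $G$ shares an end with an edge of $M$. This remains true, since an attachment to $uv$ puts $uv$ into $M$ and creates only edges at $u$ and $v$. So each edge of $M$ after the first meets an earlier one, and $M$ is connected.

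Among any four or more vertices of $G$, the newest is not in the initial triangle. It therefore has exactly two older neighbours in $G$, and these are adjacent in $M$. Hence $M$ contains no $K_4$. Also, on a cycle of $M$ of length at least 4, the two neighbours of the newest vertex are joined by a chord. ∎

**Proof of (ii) ⇒ (iii).** Let $M$ be such a multigraph, with $k$ vertices and $m$ edges. Its degree sum is $2m$. Condition (B) holds because $M$ has no loops, and (C) holds because $M$ is connected.

For (D), suppose that $M$ is regular on four vertices, and let $\mu$ denote edge multiplicity. For every labelling $a,b,c,d$ of the vertices,
$$2\mu(ab)-2\mu(cd)=\deg a+\deg b-\deg c-\deg d=0.$$
So the underlying simple graph is a union of one, two or three perfect matchings. It is then disconnected, a chordless 4-cycle, or $K_4$, a contradiction.

For (E), suppose that all degrees are even. Then every edge lies on a cycle. A shortest cycle through a given edge has no chord, so it has length 2 or 3. Grow a vertex set $S$ from a single vertex as follows. While $S\ne V(M)$, take an edge leaving $S$, and add to $S$ the vertices of a shortest cycle through that edge. The subgraph induced by $S$ gains either one vertex and at least two edges, or two vertices and at least three edges. Hence $m\ge\frac32(k-1)$. ∎

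## 4. Sufficiency

Let $v$ be an exposed vertex of a 2-tree, let $u$ be an ear adjacent to $v$, and let $y\ge1$. We use two *moves at $v$* with parameter $y$.

- **Move I.** Attach $y$ vertices to $vu$. The weight of $v$ rises by $y$, and $u$ gets weight $y$. Both $v$ and $u$ are now exposed.
- **Move II.** Attach a vertex $t$ to $vu$, then one vertex to $vt$ and $y-1$ vertices to $ut$. The weight of $v$ rises by 2, and $u$ and $t$ each get weight $y$. Both $v$ and $t$ are now exposed.

In both moves, all other old vertices keep their weights, and all other new vertices are ears.

**Proof of (iii) ⇒ (i), with an exposed vertex of weight $r$.** We use induction on $k$. Let $W$ be admissible, with entries $x_1\ge\dots\ge x_k$, and put $p=m-x_1$. By (B),
$$0\le 2p=x_2+\dots+x_k-x_1. \tag{1}$$
In particular, $p>0$ implies $k\ge3$. Only the last of the following cases uses the induction hypothesis.

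### Case 1: $p=0$

Take a vertex $v$ of a triangle. Apply Move I at $v$ with each of the parameters $x_2,\dots,x_k$, putting $r$ last if it is among them. By (1), $v$ ends with weight $x_1$, so the weight list is $W$. Both $v$ and the vertex $u$ of the last move are exposed, and one of them has weight $r$.

### Case 2: $0<p\le x_3$ and $p<x_2$

Take a triangle $v_1v_2v_3$. Attach $p$ vertices to $v_2v_3$, attach $x_2-p$ vertices to $v_1v_2$, and attach $x_3-p$ vertices to $v_1v_3$. Then $v_2$ and $v_3$ have weights $x_2$ and $x_3$, and $v_1$ is exposed because $x_2>p$.

Apply Move I at $v_1$ with each of the parameters $x_4,\dots,x_k$, putting $r$ last if it is among them. By (1), $v_1$ ends with weight $x_2+\dots+x_k-2p=x_1$, so the weight list is $W$.

The ears attached to $v_2v_3$ are not adjacent to $v_1$, so they remain ears. Thus $v_1,v_2,v_3$ are exposed, as is the vertex $u$ of the last move if there was one. One of these vertices has weight $r$.

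### Case 3: all remaining lists

Here $p>x_3$ or $p\ge x_2$, so
$$p\ge x_3,\quad\text{with equality only if } x_2=x_3. \tag{2}$$
By (1) we have $2p\le(k-2)x_3$, so $k\ge4$. If $W$ is constant, then (C) and (E) rule out the values 1 and 2, so (D) rules out $k=4$. Also $2p=(k-2)x_3$ in that case. Thus
$$\text{if $W$ is constant, then } x_1\ge3,\ \ k\ge5 \ \text{ and } \ p>x_3. \tag{3}$$

**The reduction.** Call a value *frequent* if it occurs at least three times in $W$. Let $y$ be the smallest frequent value, or $y=x_3$ if there is none. In either case $y\le x_3$.

Choose an entry $x$ of $W$ such that $r\in\{x,y\}$, with $x\ne y$ unless $W$ is constant. Form a shorter list $W'$ as follows.

- If $y$ is frequent, $y$ divides $x$, and $x\ge3$, replace three entries $x,y,y$ by the single entry $x-2$. Call this *type II*.
- Otherwise, replace two entries $x,y$ by the single entry $|x-y|$. Call this *type I*.

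By (3), a constant list gets type II, so the new entry is always positive. Let $W'$ have $k'$ entries and sum $2m'$. Then
$$(k',m')=\begin{cases}(k-1,\ m-\min(x,y))&\text{in type I},\\ (k-2,\ m-y-1)&\text{in type II}.\end{cases}$$

It suffices to show that $W'$ is admissible. Indeed, induction then gives a 2-tree with weight list $W'$ and an exposed vertex $v$ whose weight is the new entry. In type I, apply Move I at $v$ with parameter $\min(x,y)$. In type II, apply Move II at $v$ with parameter $y$. The result has weight list $W$, and has exposed vertices of weights $x$ and $y$, as required.

The check of (C), (D) and (E) rests on one observation.

> $(*)$ *If a value $z$ occurs at least four times in $W'$, then $y$ is frequent, $y\le z$, and $y$ occurs in $W'$.*

To see this, note that $W'$ has only one new entry, so $z$ is frequent. Hence $y$ is frequent and $y\le z$. The reduction removes at most two copies of $y$ unless $W$ is constant, when it removes three out of at least five. So a copy of $y$ survives.

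**$W'$ satisfies (C).** Otherwise its sum is at most $2k'-4$, so it has at least four 1's. By $(*)$, $y=1$. Then both types give $m'-k'=m-k$, so $W$ violates (C), a contradiction.

**$W'$ satisfies (D).** Otherwise, by $(*)$, $W'=(y,y,y,y)$ with $y$ frequent and $y\ge3$. So the new entry equals $y$. In type I this gives $x=2y$, for which we would have used type II. In type II it gives $x=y+2$, which is not divisible by $y$.

**$W'$ satisfies (E).** Otherwise its entries are even and its sum is at most $3k'-4$, so it has at least four 2's. By $(*)$, $y$ is frequent, even and at most 2, so $y=2$. The new entry $|x-2|$ is positive and even, so $x$ is even and $x\ge4$. Hence all entries of $W$ are even, and we used type II. This gives $2m'-3k'=2m-3k$, so $W$ violates (E), a contradiction.

**$W'$ satisfies (B).** We have $\max W'\le x_1=m-p$ and $y\le x_3\le p$. Therefore $\max W'\le m'$, except possibly in type II with $y=x_3=p$. In that situation $x_2=y$ by (2), and $W$ is not constant by (3). So $x$ is a multiple of $y$ different from $y$, and hence $x>x_2$. Thus the removed entry $x$ was the unique largest entry of $W$, and
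$$\max W'\le x_1-1=m-y-1=m'.$$

So $W'$ is admissible. This completes the proofs of Theorems 2 and 1. ∎
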